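\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Sympeo}{Sympeo}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Hameo}{Hameo}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title{A $C^0$ counterexample to the Arnold conjecture\\ from an invariant disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
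\maketitle

\begin{abstract}
Buhovsky, Humili\`ere and Seyfaddini showed that the Arnold conjecture fails for
Hamiltonian homeomorphisms: in dimension four or more, each closed connected
symplectic manifold carries one that fixes exactly one point.

We give a short and elementary proof of their theorem. The invariant tree of the
original construction is replaced by a symplectic disc, which is preserved by a
smooth autonomous Hamiltonian flow and can be squeezed by an explicit formula.
No $h$-principle and no estimate of Hofer norms is needed.

The resulting homeomorphism is smooth away from its fixed point and, at the same
time, lies in the normal closure of the group of Hamiltonian diffeomorphisms.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{The Arnold conjecture}

Consider a closed connected symplectic manifold $(M,\omega)$. The Hamiltonian flow
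of a function on $M$ fixes the critical points of that function. Arnold predicted
that letting the function depend on time cannot lower the count.

\begin{conj*}[Arnold]
If every smooth function on $M$ has at least $k$ critical points, then every
Hamiltonian diffeomorphism of $M$ has at least $k$ fixed points.
\end{conj*}

Conley and Zehnder \cite{CZ} confirmed this for the standard tori. Rudyak and Oprea
\cite{RO}, following work of Floer and Hofer, confirmed it when $\omega$ and $c_1$
vanish on $\pi_2(M)$. Recent preprints give smooth counterexamples on the quadric
threefold \cite{OAI}, on $S^2\times S^2$ \cite{Jiao}, and on a large class of
manifolds of dimension at least six, on some of which a single fixed point is
attained \cite{JY}. In view of the positive results, smooth examples cannot exist
on all manifolds.

\subsection{The case of Hamiltonian homeomorphisms}

On surfaces the conjecture remains true for uniform limits of Hamiltonian
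diffeomorphisms, by a theorem of Matsumoto \cite{Mat}; see also Le Calvez \cite{LC}.
Buhovsky, Humili\`ere and Seyfaddini \cite{BHS} discovered that in higher dimensions
it fails for such limits on \emph{every} manifold. It fails even in the group
$\Hameo(M,\omega)$ of Hamiltonian homeomorphisms in the sense of Oh and M\"uller
\cite{OM}. This group contains the group $\Ham(M,\omega)$ of Hamiltonian
diffeomorphisms, and it is normal in the group $\Sympeo(M,\omega)$ of symplectic
homeomorphisms; the definitions are recalled in Section \ref{sec:homeos}.

Our purpose is to give a short proof of the main theorem of \cite{BHS}, in the
following slightly stronger form.

\begin{theo}[Main Theorem]\label{theo:main}
On any closed connected symplectic manifold $(M,\omega)$ with $\dim M\geq 4$ there is
an element $f\in\Hameo(M,\omega)$ which has exactly one fixed point $p$ and has both
of the following properties.
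\begin{enumerate}
\item Every normal subgroup of $\Sympeo(M,\omega)$ that contains $\Ham(M,\omega)$
also contains $f$.
\item The restriction of $f$ to $M\setminus\{p\}$ is a symplectic diffeomorphism.
\end{enumerate}
\end{theo}

In \cite{BHS} the two properties are realized by two different maps, and the
question of whether one map can have both is left open \cite[Section 3.1]{BHS}.

\subsection{An outline of the construction}

The proof in \cite{BHS}, which is the only earlier one known to us, has two parts.
First, the time-one map of a small Morse function is perturbed into a homeomorphism
that preserves a tree through all its fixed points. Then the tree is collapsed to a
point. Most of the work goes into the first part. It involves a quantitative
$h$-principle for curves, normal forms at the critical points, the Reeb graph,
Poincar\'e recurrence, and infinitely many corrections of the actions of curves.

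We keep the idea of collapsing an invariant set, but we change the set. If a
Hamiltonian vector field $X_H$ is tangent to a curve, then $H$ is constant along that
curve. So $X_H$ cannot be tangent to a tree joining critical points of different
values, and the flow has to be perturbed. A \emph{symplectic disc} presents no such
obstruction. Our proof has three steps.

\begin{enumerate}
\item \emph{An invariant disc.} Take a flat symplectic disc $D$ in a Darboux chart,
and a Morse function that is constant on $\partial D$. Move its critical points into
$D$ by a diffeomorphism, then make its derivatives normal to $D$ vanish. The
Hamiltonian flow of the new function preserves $D$. This step replaces the whole
first part of \cite{BHS}.

\item \emph{Collapsing the disc.} The disc can be squeezed into an arbitrarily small
ball within any of its neighborhoods. Repeating this gives a symplectic
diffeomorphism from $M\setminus D$ to $M\setminus\{p\}$. It turns a short-time map of
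our flow into a symplectic homeomorphism whose only fixed point is $p$.

\item \emph{A correction.} After a modification on small balls converging to $p$,
this homeomorphism becomes a finite product of conjugates of Hamiltonian
diffeomorphisms. In particular it then belongs to $\Hameo(M,\omega)$, although we
never estimate the size of a Hamiltonian.
\end{enumerate}

Several ingredients are borrowed. The limit of conjugates in the second step follows
\cite[Section 3.1]{BHS}. The squeezed discs are graphs of immersions of constant
Jacobian and small image, as used by Buhovsky and Opshtein \cite[Section 2.1]{BO}. The
third step starts from a commutator that appears in \cite[Section 3.1]{BHS}, where it
creates a second non-smooth point. We push that point into $p$ by the classical
infinite repetition trick for homeomorphism groups; see Anderson \cite{And} and Mather
\cite{Mather}. All of these arguments are given in full below.

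\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the definitions and the squeezing lemma. In Section
\ref{sec:collapse} we deduce Theorem \ref{theo:main} from the existence of an
invariant disc containing all fixed points. That existence is proved in Section
\ref{sec:disc}.

\section{Preliminaries from $C^0$-symplectic topology}\label{sec:prelim}

From now on $(M,\omega)$ is closed and connected, of dimension $2n\geq4$. Distances
and diameters refer to a fixed Riemannian metric. We say that a bijection of $M$ is
\emph{supported in} a set $A$ if it is the identity outside $A$; it then maps $A$
onto itself. We write $[g,h]=ghg^{-1}h^{-1}$.

\subsection{Symplectic and Hamiltonian homeomorphisms}\label{sec:homeos}

A smooth Hamiltonian $K(t,x)=K_t(x)$ defines a vector field by
$\omega(X_{K_t},\cdot)=dK_t$, whose flow is denoted by $\phi_K^t$. The time-one maps
of such flows form the group $\Ham(M,\omega)$. It acts transitively on $M$ and is
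normal in the group $\Symp(M,\omega)$ of symplectic diffeomorphisms.

\begin{definition}[Oh--M\"uller \cite{OM}]
The group $\Sympeo(M,\omega)$ is the closure of $\Symp(M,\omega)$ in the
homeomorphism group of $M$, for the topology of uniform convergence.

A homeomorphism belongs to $\Hameo(M,\omega)$ if it is the endpoint $\phi^1$ of an
isotopy of homeomorphisms $(\phi^t)_{t\in[0,1]}$ with the following property: there
is a uniformly convergent sequence of smooth Hamiltonians $K_i:[0,1]\times M\to\R$
such that $\phi_{K_i}^t(x)\to\phi^t(x)$ uniformly in $(t,x)$.
\end{definition}

All that we need to know about $\Hameo(M,\omega)$ is the following fact from
\cite{OM}.

\begin{lemma}\label{lemma:normal}
$\Hameo(M,\omega)$ is a normal subgroup of $\Sympeo(M,\omega)$ and contains
$\Ham(M,\omega)$.
\end{lemma}

\begin{proof}
The two inclusions are immediate. For smooth $K,L$ and $\theta\in\Symp(M,\omega)$,
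the isotopies $\phi_K^t\phi_L^t$, $(\phi_K^t)^{-1}$ and $\theta\phi_K^t\theta^{-1}$
are generated respectively by
\[
K_t+L_t\circ(\phi_K^t)^{-1},\qquad -K_t\circ\phi_K^t,\qquad K_t\circ\theta^{-1}.
\]
These formulas pass to uniform limits, because composition and inversion are
continuous in the homeomorphism group of a compact manifold.
\end{proof}

\subsection{Squeezing a symplectic disc}\label{sec:squeeze}

Multiplying $\omega$ by a positive constant changes none of the groups above. By
Darboux's theorem we may therefore assume that an open subset of $M$ is identified
with
\[
P=\{(z,w)\in\C\times\C^{n-1}:\ |z|<2,\ |w|<2\},
\]
on which $\omega$ is the standard form. For the rest of the paper we fix the closed
disc
\[
D=\{(z,0):\ |z|\leq1\}\subset P,
\]
and we denote its boundary circle by $\partial D$.

\begin{lemma}\label{lemma:squeeze}
Let $W$ be an open neighborhood of $D$. There exist Hamiltonian diffeomorphisms $h$,
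supported in $W$, for which $\diam h(D)$ is arbitrarily small.
\end{lemma}

\begin{proof}
Take any $\eps\in(0,1)$ so small that $\{|z|\leq1,\ |w|\leq\eps\}\subset W$, and put
$N=8/\eps^2$. On the open disc $\Delta=\{|z|<2\}\subset\C$ define
\[
\gamma(x+iy)=\sqrt{2(x+2)/N}\;e^{iNy}.
\]
Then $|\gamma|<\eps$. Moreover $\gamma$ preserves the area form: in polar coordinates
this form is $d(r^2/2)\wedge d\vartheta$, which pulls back to
$\frac1N dx\wedge N\,dy$. For $0\leq t\leq T:=\arccos\eps$, consider the embeddings
\[
j_t:\Delta\to P,\qquad j_t(z)=\bigl(z\cos t,\ \gamma(z)\sin t,\ 0,\dots,0\bigr).
\]
They satisfy $j_t^*\omega=(\cos^2t+\sin^2t)\,dx\wedge dy=dx\wedge dy$. The image of
the closed unit disc under $j_t$ always lies in $W$. It equals $D$ for $t=0$, and it
lies in $\{|z|\leq\eps,\ |w|\leq\eps\}$ for $t=T$.

It remains to realize this motion by a Hamiltonian flow, which we do in the usual
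way. The $1$-form $\alpha_t=\omega(\partial_tj_t,dj_t(\cdot))$ on $\Delta$ satisfies
$d\alpha_t=\partial_t(j_t^*\omega)=0$. Let $S_t$ be its primitive with $S_t(0)=0$.
Since $\cos t>0$, the map $(z,\eta)\mapsto j_t(z)+(0,\eta)$ is a diffeomorphism from
$\Delta\times\C^{n-1}$ onto the open set $\{|z|<2\cos t\}\times\C^{n-1}$. On this set
define $K_t$ by
\[
K_t\bigl(j_t(z)+(0,\eta)\bigr)=S_t(z)+\omega\bigl(\partial_tj_t(z),(0,\eta)\bigr).
\]
Differentiating in $z$ and in $\eta$ at $\eta=0$ shows that
$dK_t=\omega(\partial_tj_t(z),\cdot)$ at the point $j_t(z)$. In other words,
$X_{K_t}(j_t(z))=\partial_tj_t(z)$.

Multiply $K$ by a cutoff function that equals $1$ near the compact set
$\{(t,j_t(z)):0\leq t\leq T,\ |z|\leq1\}$ and has compact support in the intersection
of the domain of $K$ with $[0,T]\times(W\cap P)$. Extend the product by zero to
$[0,T]\times M$. Its flow is supported in $W$ and takes $j_0(z)$ to $j_t(z)$ for
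$|z|\leq1$. The time-$T$ map $h$ thus sends $D$ into
$\{|z|\leq\eps,\ |w|\leq\eps\}$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}

The following statement takes the place of the invariant tree of \cite{BHS}. It
concerns smooth maps only, and will be proved in Section \ref{sec:disc}.

\begin{theo}\label{theo:disc}
There exists $\psi\in\Ham(M,\omega)$ such that $\psi(D)=D$ and $\psi$ has no fixed
point outside $D$.
\end{theo}

\subsection{From an invariant disc to a single fixed point}\label{sec:collapse}

We pass from Theorem \ref{theo:disc} to Theorem \ref{theo:main} by means of two
propositions. They involve the following condition on a homeomorphism $f_0$ of $M$
and a point $p\in M$:
\begin{itemize}
\item[$(*)$] for every neighborhood $V$ of $p$, some element of $\Ham(M,\omega)$
agrees with $f_0$ on $M\setminus V$.
\end{itemize}

\begin{prop}\label{prop:collapse}
Suppose that $\psi\in\Ham(M,\omega)$ satisfies $\psi(D)=D$ and has no fixed point
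outside $D$. Then there exists $f_0\in\Sympeo(M,\omega)$ which has exactly one fixed
point $p$ and satisfies $(*)$.
\end{prop}

\begin{prop}\label{prop:correct}
Suppose that $f_0\in\Sympeo(M,\omega)$ has exactly one fixed point $p$ and satisfies
$(*)$. Then there is a homeomorphism $f$ whose only fixed point is $p$, which
restricts to a symplectic diffeomorphism of $M\setminus\{p\}$, and which has the form
\[
f=a\,[g,\tau]\,[u,\sigma]
\]
with $a,\tau,\sigma\in\Ham(M,\omega)$ and $g,u\in\Sympeo(M,\omega)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Apply Theorem \ref{theo:disc} and then the two propositions. The resulting map $f$
has a single fixed point and has the second property. It has the first property
because
\[
f=a\cdot(g\tau g^{-1})\cdot\tau^{-1}\cdot(u\sigma u^{-1})\cdot\sigma^{-1}
\]
is a product of conjugates, in $\Sympeo(M,\omega)$, of Hamiltonian diffeomorphisms.
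By Lemma \ref{lemma:normal}, the first property implies that
$f\in\Hameo(M,\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:collapse}]
Starting from $\varphi_0=\id$ and $W_0=M$, we choose Hamiltonian diffeomorphisms
$\varphi_k$ and open neighborhoods $W_k$ of $D$ such that, for $k\geq1$:
\begin{itemize}
\item $\varphi_k=\varphi_{k-1}$ outside $W_{k-1}$;
\item $\overline{W_k}\subset W_{k-1}$, and $W_k$ lies within distance $1/k$ of $D$;
\item $\diam\varphi_k(W_k)<1/k$.
\end{itemize}
This is possible by induction. Indeed, $\varphi_{k-1}$ is uniformly continuous, so
Lemma \ref{lemma:squeeze} provides $h$ supported in $W_{k-1}$ with
$\diam\varphi_{k-1}h(D)<1/k$. We put $\varphi_k=\varphi_{k-1}h$ and take for $W_k$ a
small enough neighborhood of $D$.

Let $U_k=\varphi_k(W_k)$. We have
$\overline{U_k}\subset\varphi_k(W_{k-1})=U_{k-1}$ and $\diam U_k\to0$, so the
intersection of the $U_k$ is a single point $p$. The symplectic diffeomorphisms
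$\varphi_k:M\setminus\overline{W_k}\to M\setminus\overline{U_k}$ extend one another.
Their domains exhaust $M\setminus D$ and their images exhaust $M\setminus\{p\}$.
Together they define a symplectic diffeomorphism
\[
\varphi:M\setminus D\to M\setminus\{p\},\qquad\text{with }
\varphi^{-1}=\varphi_k^{-1}\text{ on }M\setminus U_k .
\]

Since $\psi(D)=D$, the map $\varphi\psi\varphi^{-1}$ is a well-defined diffeomorphism
of $M\setminus\{p\}$, and it has no fixed point. As $M$ is the one-point
compactification of $M\setminus\{p\}$, this map extends to a homeomorphism $f_0$ of
$M$ whose only fixed point is $p$.

Put $V_k=U_k\cup f_0^{-1}(U_k)$. If $x\notin V_k$, then neither $x$ nor $f_0(x)$ lies
in $U_k$, and so
\[
\varphi_k^{-1}f_0(x)=\varphi^{-1}f_0(x)=\psi\varphi^{-1}(x)=\psi\varphi_k^{-1}(x).
\]
Thus $f_0$ agrees outside $V_k$ with the Hamiltonian diffeomorphism
$\psi_k=\varphi_k\psi\varphi_k^{-1}$. The sets $V_k$ contain $p$ and their diameters
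tend to $0$, which proves $(*)$. Finally, two bijections that agree outside $V_k$ map
$V_k$ onto the same set. The uniform distance between $\psi_k$ and $f_0$ is therefore
at most $\diam f_0(V_k)$, which tends to $0$. Hence $f_0\in\Sympeo(M,\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:correct}]
Take Darboux coordinates $(x,y)\in\R^n\times\R^n$ centered at $p$. Cutting off a
quadratic Hamiltonian gives $\sigma\in\Ham(M,\omega)$ with $\sigma(x,y)=(x/2,2y)$
near $p$. Choose a point $q_0\neq p$ on $\{y=0\}$ close to $p$, so that the points
$q_k=\sigma^k(q_0)$, $k\geq0$, are distinct and converge to $p$. Choose
$\tau\in\Ham(M,\omega)$ with $\tau(p)=q_0$, and put $\tau_k=\sigma^k\tau$. Then
$\tau_k(p)=q_k$.

Since $f_0(q_k)\neq q_k$, there are pairwise disjoint closed balls
$B_k\subset M\setminus\{p\}$, centered at the points $q_k$ and with positive radii
tending to $0$, such that
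\begin{equation}\label{eq:displaced}
f_0(B_k)\cap B_k=\emptyset .
\end{equation}
Given symplectic homeomorphisms $u_k$ supported in $B_k$, we write $\prod_ku_k$ for
the bijection that equals $u_k$ on $B_k$ and the identity elsewhere. It is the
uniform limit of the finite products, because $\diam B_k\to0$. It is therefore
continuous, hence a homeomorphism, and it belongs to $\Sympeo(M,\omega)$.

By $(*)$, for each $k\geq0$ we can write $f_0=a_kg_k$, where $a_k\in\Ham(M,\omega)$
and $g_k\in\Sympeo(M,\omega)$ is supported in the neighborhood
$\tau_k^{-1}(B_k)\cap\tau_{k+1}^{-1}(B_{k+1})$ of $p$. Define
\[
u=\prod_{k\geq0}\tau_k\,g_k\,\tau_k^{-1},\qquad
v=\prod_{k\geq1}\tau_k\,g_kg_{k-1}^{-1}\,\tau_k^{-1},\qquad
f=f_0\,v .
\]
In both products the factor of index $k$ is supported in $B_k$. We now check the
three assertions about $f$.

\smallskip
\noindent\emph{Fixed points.} Outside the balls, $f=f_0$. No point of $B_k$ is fixed
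by $f$, in view of \eqref{eq:displaced} and the equality $f(B_k)=f_0(B_k)$. So $p$ is
the only fixed point of $f$.

\smallskip
\noindent\emph{Smoothness.} We have $g_kg_{k-1}^{-1}=a_k^{-1}a_{k-1}$, so each factor
of $v$ is a Hamiltonian diffeomorphism. Every point other than $p$ has a neighborhood
that meets at most one of the balls. Hence $v$ restricts to a symplectic
diffeomorphism of $M\setminus\{p\}$. By $(*)$ the same holds for $f_0$, and therefore
for $f$.

\smallskip
\noindent\emph{The factorization.} Since $\sigma\tau_{k-1}=\tau_k$, we have
\[
\sigma u^{-1}\sigma^{-1}=\prod_{k\geq1}\tau_k\,g_{k-1}^{-1}\,\tau_k^{-1},
\]
where again the factor of index $k$ is supported in $B_k$. Composing with $u$, one
ball at a time, gives $[u,\sigma]=(\tau g_0\tau^{-1})\,v$. Consequently
\[
f=a_0g_0\,v=a_0g_0\,(\tau g_0^{-1}\tau^{-1})\,[u,\sigma]
 =a_0\,[g_0,\tau]\,[u,\sigma].\qedhere
\]
\end{proof}

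\subsection{Making the disc invariant, starting from a Morse function}
\label{sec:disc}

\begin{proof}[Proof of Theorem \ref{theo:disc}]
We construct a smooth function $H:M\to\R$ that has no critical point outside $D$ and
whose flow preserves $D$. The map $\psi$ will be a short-time map of this flow.

\medskip
\noindent\textbf{Step 1. Moving the critical points into the disc.}
Take a smooth function on $M$ that equals $\operatorname{Re}w_1$ near $\partial D$,
where $w_1$ is the first component of $w$. It vanishes on $\partial D$ and has no
critical point near $\partial D$. A generic perturbation supported away from
$\partial D$ makes it a Morse function, whose finitely many critical points lie in
$M\setminus\partial D$.

The manifold $M\setminus\partial D$ is connected, since $\partial D$ has codimension
at least $3$. Its compactly supported diffeomorphisms therefore act transitively on
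its finite subsets of any given cardinality. Composing our function with a suitable
such diffeomorphism, which need not be symplectic, we obtain a smooth function $G$ on
$M$ such that
\[
G=0\ \text{ on }\partial D,\qquad dG\neq0\ \text{ at every point of }M\setminus D .
\]

\medskip
\noindent\textbf{Step 2. Removing the normal derivatives.}
Let $\beta:\R\to[0,1]$ be smooth and nondecreasing, with
$\beta^{-1}(0)=(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. On $P$ define
\[
\chi(z,w)=\beta\bigl(\beta(|z|^2-1)+|w|^2\bigr),\qquad
c(z,w)=\bigl(z,\ \chi(z,w)\,w\bigr).
\]
The function $\chi$ vanishes exactly on $D$, and it equals $1$ when $|z|^2\geq2$ or
$|w|\geq1$. So $c:P\to P$ extends by the identity to a smooth map $c:M\to M$. We set
\[
H=G\circ c .
\]

At a point of $P\setminus D$ we have $\chi>0$, so the image of this point under $c$
is not in $D$. The Jacobian determinant of $c$ at this point is
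\[
\chi^{2n-3}\bigl(\chi+\langle w,\nabla_w\chi\rangle\bigr),
\]
which is positive because $\chi$ is a nondecreasing function of $|w|^2$. Thus $c$
restricts to a local diffeomorphism from $M\setminus D$ to itself. It follows that
$H$ has no critical point outside $D$.

At a point $(z,0)\in D$ both $\chi$ and $w$ vanish, so $c$ fixes this point and
$dc(\xi,\eta)=(\xi,0)$ there. Hence $dH(\xi,\eta)=dG(\xi,0)$, that is,
\[
X_H(z,0)=(Y(z),0),
\]
where $Y$ is the Hamiltonian vector field of the function $z\mapsto G(z,0)$ in the
plane. This function is constant on the unit circle, so $Y$ is tangent to the unit
circle. Thus $X_H$ is tangent both to $D$ and to $\partial D$, and
$\phi_H^t(D)=D$ for all $t$.

\medskip
\noindent\textbf{Step 3. Choosing a short time.}
For small $T>0$, every fixed point of $\phi_H^T$ is a critical point of $H$. This is
well known (see \cite{Yorke}), and we recall the argument. Embed $M$ in a Euclidean
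space, extend $X_H$ to a compactly supported smooth vector field there, and let $L$
bound the norm of its derivative. Fix $T>0$ with $LT<1$. Let $x(t)$ be an orbit with
$x(T)=x(0)$, and put $\mu=\max_{[0,T]}|\dot x|$. Then $|\ddot x|\leq L\mu$ and
$\int_0^T\dot x(s)\,ds=0$. For $t\in[0,T]$ we get
\[
|\dot x(t)|=\Bigl|\frac1T\int_0^T\bigl(\dot x(t)-\dot x(s)\bigr)\,ds\Bigr|
\leq LT\mu .
\]
So $\mu\leq LT\mu$, which forces $\mu=0$.

The Hamiltonian diffeomorphism $\psi=\phi_H^T$ therefore preserves $D$ and has no
fixed point outside $D$. This proves Theorem \ref{theo:disc}, and with it Theorem
\ref{theo:main}.
\end{proof}

\begin{remark}
The hypothesis $\dim M\geq4$ is needed at two points. In Step 1 above, it ensures
that the circle $\partial D$ does not separate $M$. In Lemma \ref{lemma:squeeze}, it
provides the second complex coordinate that takes up the area of the disc. Both
arguments fail on a surface, in agreement with \cite{Mat}.
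\end{remark}

\end{document}
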